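\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\rmrk}[1]{\medskip\par\noindent\emph{#1.} }
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uhp}{\mathfrak H}
\newcommand{\Cusp}{\mathcal A^0_k(s,\rho v_k)}
\newcommand{\FE}{\mathrm{FE}^\omega_{\rho v_k,s,k}}
\newcommand{\Sol}{\mathcal L}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Period functions of real weight: a direct proof]{Period functions and
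vector-valued Maass cusp forms of real weight: a direct proof, with an
inversion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman, Choie and Pohl showed that an integral transform identifies the
vector-valued Maass cusp forms for $\SL_2(\ZZ)$ of real weight $k$ and spectral
parameter $s$ with a space of period functions, provided that $0<\re s<1$ and
$s\not\equiv\pm k/2\bmod 1$. We give a short proof that needs no cohomology,
boundary germs, transfer operators or $L$-series. A beta integral turns a period
function into a Laplace eigenfunction $h$ on the upper half-plane, and the
corresponding cusp form is an explicit multiple of $h+h|S$. The proof applies
whenever $\re s>0$ and $s\pm k/2\notin\ZZ_{\le0}$.
\end{abstract}

\maketitle

\section{Introduction}

Lewis~\cite{Le} and Lewis--Zagier~\cite{LZ} found that the Maass cusp forms of
weight~$0$ for $\Gamma=\SL_2(\ZZ)$ correspond bijectively to \emph{period
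functions}. These are solutions of a three-term functional equation on
$(0,\infty)$ with prescribed behavior at the end points. The proof in~\cite{LZ}
passes through $L$-series and Mellin inversion. There is an approach by
hyperfunctions, due to Bruggeman~\cite{Br97}, and one by parabolic cohomology,
due to Bruggeman--Lewis--Zagier~\cite{BLZ15}. The latter has recently been
carried over to rank one symmetric spaces~\cite{BCMP}.
Deitmar--Hilgert~\cite{DH} treated twists by representations with finite image.
Non-integral weights were studied by M\"uhlenbruch~\cite{Mu} and by
M\"uhlenbruch--Raji~\cite{MR}, who attach period functions to cusp forms of
half-integral weight.

For arbitrary real weight and arbitrary unitary twist, the bijection is the main
theorem of Bruggeman--Choie--Pohl \cite[Theorem~A; full statement in
Section~7]{BCP}. Theirs is the only proof in this generality that we know of. It
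moves a cocycle on the Farey tessellation to a sheaf of boundary germs, and
recovers the cusp form with a hypergeometric Green's function. Cuspidality is
obtained from the fast transfer operator and the Lerch transcendent. The
injectivity of the inverse map requires the solution of a Cousin problem and a
decomposition of the space of boundary germs. We give a proof that uses none of
these tools.

To state the results, we fix $k\in\RR$, $s\in\CC$ and a finite-dimensional
unitary representation $\rho$ of $\Gamma$, and we put
\[
\alpha=s+k/2,\qquad \beta=s-k/2,\qquad \sigma=\re s .
\]
The space $\Cusp$ of Maass cusp forms, the space $\FE$ of period functions and
the period map
\[
\pf(u)(t)=\int_0^{i\infty}\bigl[u,R_{s,k}(t,\cdot)\bigr]_k\qquad(t>0)
\]
are those of~\cite{BCP}. Their definitions are recalled in
Sections~\ref{sec-M} and~\ref{sec-P}.

\begin{mainthm}\label{thmA}
Suppose that
\begin{equation}\label{hyp}
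\sigma>0\qquad\text{and}\qquad \alpha,\beta\notin\ZZ_{\le0}.
\end{equation}
Then $\pf\colon\Cusp\to\FE$ is a linear bijection.
\end{mainthm}

Condition~\eqref{hyp} holds if $0<\re s<1$ and $s\not\equiv\pm k/2\bmod1$, so
Theorem~\ref{thmA} contains the main theorem of~\cite{BCP}. Their theta
decomposition of Jacobi Maass forms is a separate result, which we do not
reconsider. Our proof also gives a closed formula for the inverse map. Let
$S=\mat0{-1}10$, and let $\uhp$ be the upper half-plane, with coordinate
$z=x+iy$.

\begin{mainthm}\label{thmB}
Assume~\eqref{hyp} and let $f\in\FE$. Then the function
$\psi(t)=(t-i)^{-\beta}(t+i)^{-\alpha}f(t)$ extends holomorphically to
$\CC'=\CC\smallsetminus(-\infty,0]$, and
\[
h(z)=\frac{y^s}{\Gamma(\alpha)\Gamma(\beta)}\int_0^1
\psi\bigl(\theta z+(1-\theta)\bar z\bigr)\,
\theta^{\alpha-1}(1-\theta)^{\beta-1}\,d\theta\qquad(x>0)
\]
extends real-analytically to $\uhp$. If the integral diverges, it is defined by
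analytic continuation in $(\alpha,\beta)$. With the action~\eqref{action} we
have
\begin{equation}\label{const}
\pf^{-1}(f)=C_{s,k}^{-1}\,(h+h|S),\qquad
C_{s,k}=\frac{2^{1-2s}\,\pi\,e^{-\pi i(k+1)/2}}{\Gamma(\alpha)\Gamma(\beta)} .
\end{equation}
\end{mainthm}

The idea is as follows. The function $h$ inherits the three-term equation on
the whole of $\uhp$, and this makes $h+h|S$ invariant under $\Gamma$. Near the
positive real axis, $h$ is asymptotic to a multiple of $y^s\psi(x)$. Moving the
path of the period integral down to the real axis therefore returns $\psi$, and
$\pf$ is surjective. If $\pf(u)=0$, then a certain continuous function on $\RR$
is constant on $\QQ$. Its Fourier coefficients are Wronskians, and their
vanishing forces $u=0$.

Several ingredients are borrowed. The map $\psi\mapsto h$ is the transverse
Poisson transformation of~\cite{BLZ13}, whose weight~$k$ version is used in
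\cite[Section~6]{BCP} to construct boundary germs. It is also the classical
solution of the Euler--Poisson--Darboux equation by a Dirichlet
average~\cite{Ca}. The algebraic identity behind the invariance of $h+h|S$ is
applied to $\psi$ itself in \cite[Chapter~I, Proposition~2]{LZ}.
Section~\ref{sec-ext} is a version of the bootstrapping in
\cite[Chapter~III]{LZ}, and the proof of Proposition~\ref{prop-pf} is the usual
one \cite{LZ,MR,BCP}. Integrals of Maass forms between arbitrary cusps occur in
\cite{Br07,Ma}, and continuous antiderivatives of their boundary distributions
in~\cite{Sch}. The simplification here comes from applying the transformation
globally instead of to germs, from the direct computation of the period of $h$
(Proposition~\ref{prop-rep}), and from the injectivity argument
(Proposition~\ref{prop-inj}).

No result of~\cite{BCP} is used. Beyond basic analysis, we quote only the
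standard facts on weight~$k$ operators in \S\ref{sec-uhp}, the behavior of
Whittaker functions in \S\ref{sec-Fe}, and Cauchy's beta
integral~\eqref{cauchy}.

\medskip
Section~\ref{sec-M} collects what we need on Maass forms. In
Section~\ref{sec-P} we show that the period map is well defined and injective.
Period functions are extended to $\CC'$ in Section~\ref{sec-ext} and transformed
into eigenfunctions in Section~\ref{sec-H}. Section~\ref{sec-inv} completes the
proofs.

\section{Maass forms}\label{sec-M}

We assume~\eqref{hyp} everywhere except in \S\ref{sec-beta}. Powers are taken
with $-\pi<\arg\le\pi$, and the entries of a matrix $g$ or $\gamma$ are called
$\mat abcd$. We put $T=\mat1101$ and $T'=\mat1011$. Implied constants may depend
on $s$, $k$, $\rho$ and the function being estimated.

\subsection{Maass forms on the upper half-plane}\label{sec-uhp}
For $g\in\SL_2(\RR)$ and smooth functions $u$ on $\uhp$ let
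\begin{gather*}
(u|_kg)(z)=e^{-ik\arg(cz+d)}u(gz),\\
\Delta_k=-y^2(\partial_x^2+\partial_y^2)+iky\,\partial_x,\qquad
X_+=2iy\,\partial_z+k/2 .
\end{gather*}
The operator $\Delta_k$ commutes with $|_kg$, and
$X_+(u|_kg)=(X_+u)|_{k+2}g$; see~\cite{Ro}.

Let $v_k(\gamma)=\eta^{2k}(\gamma z)/\bigl((cz+d)^k\eta^{2k}(z)\bigr)$ be the
multiplier system of the $2k$-th power of the Dedekind eta function. It has
absolute value~$1$, and $v_k(S)=e^{-\pi ik/2}$. We write $X_\rho$ for the space
of $\rho$, and $\chi(\gamma)$ for the unitary operator
$v_k(\gamma)\rho(\gamma)$. Then
\begin{equation}\label{action}
u|\gamma=\chi(\gamma)^{-1}\,u|_k\gamma
\end{equation}
is a right action of $\Gamma$ on functions $\uhp\to X_\rho$, in which $-I$ acts
as $\rho(-I)$.

\begin{defn}
An \emph{invariant eigenfunction} is a smooth function $u\colon\uhp\to X_\rho$
with $\Delta_ku=s(1-s)u$ and $u|\gamma=u$ for all $\gamma\in\Gamma$. It belongs
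to the space $\Cusp$ of \emph{Maass cusp forms} if $u(z)\ll e^{-\varepsilon y}$
as $y\to\infty$, for some $\varepsilon>0$ and uniformly in $x$.
\end{defn}

For an invariant eigenfunction, the norms $|u|$ and $|X_+u|$ are
$\Gamma$-invariant functions on $\uhp$.

\subsection{Fourier expansion}\label{sec-Fe}
Diagonalizing $\chi(T)$, we can expand an invariant eigenfunction as
\begin{equation}\label{mean}
u(z)=\sum_nu_n(y)e^{2\pi inx},\qquad
u_n(y)=\lim_{L\to\infty}\frac1L\int_0^Lu(z)e^{-2\pi inx}\,dx,
\end{equation}
where $n$ runs through finitely many cosets of $\ZZ$ in $\RR$. The coefficients
satisfy
\begin{equation}\label{ode}
u_n''=\Bigl(4\pi^2n^2-\frac{2\pi nk}y+\frac{s(s-1)}{y^2}\Bigr)u_n .
\end{equation}
For $n\ne0$ this is Whittaker's equation in $Y=4\pi|n|y$. It has the solutions
$M=M_{\kappa,s-1/2}$ and $W=W_{\kappa,s-1/2}$, where $\kappa=\sign(n)k/2$. The
function $Y^{-s}M(Y)$ is entire with value $1$ at $0$, and as $Y\to\infty$
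\begin{equation}\label{whit}
M(Y)\sim\frac{\Gamma(2s)}{\Gamma(s-\kappa)}\,e^{Y/2}Y^{-\kappa},\qquad
W(Y)\sim-2W'(Y)\sim e^{-Y/2}Y^{\kappa};
\end{equation}
see \cite[\S\S13.14--13.15]{NIST}. Since $s-\kappa\in\{\alpha,\beta\}$,
condition~\eqref{hyp} ensures that $M$ is unbounded.

\begin{lem}\label{lem-cusp}
Let $u$ be an invariant eigenfunction with $u(z)\ll y^{-\sigma}$ for
$|x|\le1\le y$. Then $u_0=0$, and for some $\varepsilon>0$
\begin{equation}\label{decay}
|u(z)|+|X_+u(z)|\ll e^{-\varepsilon y}\qquad\text{on all of }\uhp .
\end{equation}
In particular $u$ is a cusp form, and every cusp form satisfies~\eqref{decay}.
\end{lem}

\begin{proof}
By~\eqref{mean} we have $u_n(y)\ll y^{-\sigma}$ for $y\ge1$, uniformly in $n$.
The term $u_0$ is a combination of $y^s$ and $y^{1-s}$, or of $y^{1/2}$ and
$y^{1/2}\log y$ if $s=1/2$. It vanishes because
$-\sigma<\min(\sigma,1-\sigma)$. For $n\ne0$, \eqref{whit} gives
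$u_n(y)=c_nW(4\pi|n|y)$, and taking $y=1$ shows $c_n\ll e^{3\pi|n|}$. Summing
the series gives~\eqref{decay} for $y\ge2$. The left side of~\eqref{decay} is
thus bounded on the standard fundamental domain, and hence on $\uhp$.
\end{proof}

\section{Period functions}\label{sec-P}

\subsection{The three-term equation}
For $\gamma\in\{T,T'\}$ and $t>0$, the principal series action of~\cite{BCP}
reads
\[
(f|^{\mathrm{ps}}\gamma)(t)=
\frac{\chi(\gamma)^{-1}}{(a-ic)^{\beta}(a+ic)^{\alpha}}
\Bigl(\frac{t-i}{t-\gamma^{-1}i}\Bigr)^{\beta}
\Bigl(\frac{t+i}{t-\gamma^{-1}(-i)}\Bigr)^{\alpha}f(\gamma t).
\]
For $0<\delta<\pi$ let $\Sigma_\delta$ be the wedge
$\{t\ne0:|\arg t|<\delta\}$.

\begin{defn}\label{def-FE}
The space $\FE$ of \emph{period functions} consists of the real-analytic
functions $f\colon(0,\infty)\to X_\rho$ such that
\begin{enumerate}
\item[(a)] $\rho(-I)f=f$;
\item[(b)] $f=f|^{\mathrm{ps}}T+f|^{\mathrm{ps}}T'$;
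\item[(c)] the limits $f(0+)$ and $f(+\infty)$ exist, and
$f(0+)=-\rho(S)f(+\infty)$;
\item[(d)] $f$ extends holomorphically to $\Sigma_\delta$ for some
$\delta\in(0,\pi/2)$.
\end{enumerate}
\end{defn}

Cusp forms and period functions both take their values in the $\rho$-stable
subspace $\ker(\rho(-I)-1)$. Replacing $X_\rho$ by this subspace, \emph{we
assume from now on that $\rho(-I)=1$.}

\rmrk{Line model}
We substitute
\begin{equation}\label{line}
\psi(t)=(t-i)^{-\beta}(t+i)^{-\alpha}f(t).
\end{equation}
We have $(ct+d)(\gamma t\mp i)=(a\mp ic)\bigl(t-\gamma^{-1}(\pm i)\bigr)$. For
$\gamma\in\{T,T'\}$ and $t>0$ all four factors lie in the right half-plane, so
powers can be taken factor by factor. Hence $f|^{\mathrm{ps}}\gamma$ corresponds
to $\chi(\gamma)^{-1}(ct+d)^{-2s}\psi(\gamma t)$, and (b) becomes
\begin{equation}\label{3term}
\psi(t)=A\,\psi(t+1)+(t+1)^{-2s}B\,\psi\Bigl(\frac t{t+1}\Bigr)
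\end{equation}
with the unitary operators $A=\chi(T)^{-1}$ and $B=\chi(T')^{-1}$. The factor
in~\eqref{line} equals $v_k(S)$ at $t=0$. So (c) says that the limits
\begin{equation}\label{limits}
\psi_0=\lim_{t\downarrow0}\psi(t),\qquad
\psi_\infty=\lim_{t\uparrow\infty}t^{2s}\psi(t)
\end{equation}
exist and satisfy $\psi_0=-\chi(S)\psi_\infty$.

Let $\Sol$ be the space of all real-analytic solutions
$\psi\colon(0,\infty)\to X_\rho$ of~\eqref{3term} for which the
limits~\eqref{limits} exist. Then \eqref{line} embeds $\FE$ in $\Sol$.

\subsection{Poisson kernel and Green's form}
For $z\in\uhp$ put $r_\infty(z)=y^s$, and for $t\in\RR$ put
\[
r_t(z)=y^s(t-z)^{-\beta}(t-\bar z)^{-\alpha}
=\Bigl(\frac y{|t-z|^2}\Bigr)^se^{ik\arg(t-z)} .
\]
The Poisson kernel of~\cite{BCP} is $R_{s,k}(t,z)=r_t(z)/r_t(i)$. We have
\begin{alignat}{2}
r_{gt}|_{-k}g&=(ct+d)^{2s}\,r_t&\qquad&\text{if }c\ge0,\ ct+d>0,\label{r1}\\
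r_\infty|_{-k}g&=|c|^{-2s}\,r_{-d/c}&&\text{if }c<0,\label{r2}
\end{alignat}
and $r_0|_{-k}S=r_\infty$. The last two identities are immediate. The first
follows from $(ct+d)(cz+d)(gt-gz)=t-z$, because
$\arg(cz+d)+\arg(gt-gz)$ lies in $(-\pi,\pi)$. By~\eqref{r2}, every $r_t$
satisfies $\Delta_{-k}r_t=s(1-s)r_t$.

For $u$ vector-valued and $v$ scalar-valued, Green's form is
\begin{align*}
[u,v]_k&=\Bigl(v\,\partial_zu+\frac k{4iy}uv\Bigr)dz
+\Bigl(u\,\partial_{\bar z}v-\frac k{4iy}uv\Bigr)d\bar z\\
&=y^{-k/2}\Bigl(v\,\partial_z(y^{k/2}u)\,dz
+u\,\partial_{\bar z}(y^{k/2}v)\,d\bar z\Bigr).
\end{align*}
It satisfies
\begin{equation}\label{green}
d[u,v]_k=(v\,\Delta_ku-u\,\Delta_{-k}v)\frac{dz\wedge d\bar z}{4y^2},\qquad
\bigl[u|_kg,\,v|_{-k}g\bigr]_k=g^*[u,v]_k .
\end{equation}
The first identity is obtained by differentiation. The second follows from
$y^{k/2}(u|_kg)=\overline{(cz+d)^k}\,(y^{k/2}u)\circ g$ and
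$y^{k/2}(v|_{-k}g)=(cz+d)^k\,(y^{k/2}v)\circ g$. Inserting $v=r_t$ gives
\begin{equation}\label{form}
[u,r_t]_k=\frac{r_t}{2iy}
\Bigl(X_+u\,dz-\alpha\,\frac{t-z}{t-\bar z}\,u\,d\bar z\Bigr),
\end{equation}
where $(t-z)/(t-\bar z)$ is read as $1$ if $t=\infty$. This form is closed
whenever $\Delta_ku=s(1-s)u$.

Now let $u$ be a cusp form. At every cusp, $|u|$ and $|X_+u|$ decay
exponentially in the height, while $|r_t|$ grows at most polynomially. So the
integrals of~\eqref{form} along geodesics between points of
$\QQ\cup\{\infty\}$ converge absolutely, and Stokes' theorem gives
$\int_{\xi_1}^{\xi_2}+\int_{\xi_2}^{\xi_3}=\int_{\xi_1}^{\xi_3}$.
From~\eqref{green} we get
\begin{equation}\label{move}
\int_{\gamma\xi_1}^{\gamma\xi_2}[u,r_t]_k
=\chi(\gamma)\int_{\xi_1}^{\xi_2}\bigl[u,r_t|_{-k}\gamma\bigr]_k
\qquad(\gamma\in\Gamma).
\end{equation}

\subsection{The period function of a cusp form}
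Under~\eqref{line}, the function $\pf(u)$ corresponds to
\[
\psi_u(t)=\int_0^{\infty}[u,r_t]_k\qquad(t>0),
\]
where the path is the positive imaginary axis.

\begin{prop}\label{prop-pf}
If $u\in\Cusp$, then $\pf(u)\in\FE$.
\end{prop}

\begin{proof}
By~\eqref{move} and~\eqref{r1}, the two terms on the right of~\eqref{3term} for
$\psi=\psi_u$ are $\int_{-1}^\infty[u,r_t]_k$ and $\int_0^{-1}[u,r_t]_k$. Their
sum is $\psi_u(t)$, which proves (b). By~\eqref{form},
\[
\psi_u(t)=\frac12\int_0^\infty
\Bigl(X_+u(iy)+\alpha\,\frac{t-iy}{t+iy}\,u(iy)\Bigr)
\frac{y^{s-1}\,dy}{(t-iy)^{\beta}(t+iy)^{\alpha}} .
\]
For $t\in\Sigma_{\pi/4}$ the integrand is
$\ll y^{\sigma-1}(|t|+y)^{-2\sigma}e^{-\varepsilon\max(y,1/y)}$,
by~\eqref{decay} and the invariance under $S$. This proves (d). By dominated
convergence the limits~\eqref{limits} exist, and they equal
$\int_0^\infty[u,r_0]_k$ and $\int_0^\infty[u,r_\infty]_k$. Since
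$r_0|_{-k}S=r_\infty$, the relation in (c) is~\eqref{move} with $\gamma=S$.
\end{proof}

\begin{prop}\label{prop-inj}
The map $\pf$ is injective.
\end{prop}

\begin{proof}
Let $u$ be a cusp form with $\psi_u=0$. For $\xi\in\RR$ put
\[
\Lambda(\xi)=\int_\xi^\infty[u,r_\infty]_k
=\frac12\int_0^\infty(X_+u+\alpha u)(\xi+iy)\,y^{s-1}\,dy .
\]
By~\eqref{decay} and $\sigma>0$, this is a continuous function on $\RR$. Let
$p/q$ and $p'/q'$ be fractions with $q,q'>0$ and $p'q-pq'=1$. Applying
\eqref{move} and~\eqref{r2} to $\gamma=\mat{-p}{p'}{-q}{q'}$ gives
\[
\Lambda(p'/q')-\Lambda(p/q)=\int_{\gamma0}^{\gamma\infty}[u,r_\infty]_k
=q^{-2s}\chi(\gamma)\,\psi_u(q'/q)=0 .
\]
Any two rationals are joined by a finite chain of such Farey neighbors. So
$\Lambda$ is constant on $\QQ$, and hence on $\RR$.

Fix $n\ne0$. The $n$-th Fourier coefficient of $X_+u+\alpha u$ is
\[
w_n=yu_n'+(s+k-2\pi ny)u_n .
\]
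By~\eqref{decay}, $u_n$ and $yu_n'$ are therefore bounded near $0$ and decay
exponentially at $\infty$. The mean value of $\Lambda(\xi)e^{-2\pi in\xi}$ is
zero, so $\int_0^\infty w_n(y)y^{s-1}dy=0$ by dominated convergence.
By~\eqref{ode}, the function
\[
E(y)=y^su_n'-sy^{s-1}u_n-2\pi ny^su_n
\]
has derivative $-2\pi n\,y^{s-1}w_n$. It tends to $0$ as $y\to\infty$, and
hence also as $y\downarrow0$.

Let $m(y)=(4\pi|n|)^{-s}M(4\pi|n|y)$. As $y\downarrow0$ we have
$m=y^s+O(y^{\sigma+1})$ and $m'=sy^{s-1}+O(y^\sigma)$, and so
\[
m\,u_n'-m'u_n=E(y)+O(y^\sigma)\longrightarrow0 .
\]
The left side is a Wronskian of~\eqref{ode}, hence constant, hence zero. Thus
$u_n$ is $m$ times a constant vector. Since $u_n$ is bounded and $m$ is not,
$u_n=0$. Finally $u_0=0$ by Lemma~\ref{lem-cusp}.
\end{proof}

\section{Holomorphic extension}\label{sec-ext}

Projecting to the line of argument $\frac12\arg t$ gives the inequality
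\begin{equation}\label{wedge}
|pt+q|\ge\cos(\delta/2)\,(p|t|+q)\qquad(t\in\Sigma_\delta,\ p,q\ge0).
\end{equation}

\begin{prop}\label{prop-ext}
Every $\psi\in\Sol$ extends holomorphically to $\CC'$, satisfies~\eqref{3term}
there, and obeys
\begin{equation}\label{growth}
\psi(t)\ll_\delta(1+|t|)^{-2\sigma}
\qquad\text{on $\Sigma_\delta$, for each $\delta<\pi$.}
\end{equation}
\end{prop}

\begin{proof}
\emph{Near $\infty$.} Put $\varphi(t)=\psi(t)-t^{-2s}\psi_\infty$ and
$e(t)=\varphi(t)-A\varphi(t+1)$. By~\eqref{3term},
\[
t^{2s}e(t)=(1+1/t)^{-2s}
\Bigl(B\,\psi\Bigl(\frac1{1+1/t}\Bigr)+A\psi_\infty\Bigr)-\psi_\infty .
\]
As $\psi$ is analytic at $1$, the right side is holomorphic at $t=\infty$. It
vanishes there, because $t^{2s}\varphi(t)\to0$ along the positive axis. So
$e(t)$ is holomorphic and $\ll|t|^{-2\sigma-1}$ for large $t\in\CC'$. Since $A$
is unitary and $\varphi(+\infty)=0$, we have for $t>0$
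\[
\varphi(t)=\sum_{n\ge0}A^ne(t+n).
\]
By~\eqref{wedge}, this series is holomorphic and $\ll_\delta|t|^{-2\sigma}$ on
$\{t\in\Sigma_\delta:|t|>R_\delta\}$ for some $R_\delta$. Hence $\psi$ extends
to this set with the same bound.

\emph{Near $0$.} The function $\psi^*(t)=t^{-2s}\psi(1/t)$
satisfies~\eqref{3term} with $A$ and $B$ interchanged, and
$t^{2s}\psi^*(t)\to\psi_0$ as $t\uparrow\infty$. The first step, applied to
$\psi^*$, shows that $\psi$ has a bounded holomorphic extension to the part of
$\Sigma_\delta$ near $0$. What remains of $(0,\infty)$ is a compact interval on
which $\psi$ is analytic. So $\psi$ is holomorphic on some wedge
$\Sigma_{\delta_0}$.

\emph{On $\CC'$.} Iterating~\eqref{3term} $n$ times gives
\begin{equation}\label{iter}
\psi(t)=\sum_\gamma(ct+d)^{-2s}\,U_\gamma\,\psi(\gamma t)\qquad(t>0)
\end{equation}
with constant operators $U_\gamma$, where $\gamma$ runs through the words of
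length $n$ in $T$ and $T'$. These words have non-negative entries, and
$(a+b)(c+d)>n$ by induction. On $D=\{t\in\Sigma_\delta:1/R<|t|<R\}$,
\eqref{wedge} therefore gives
\[
|\sin\arg\gamma t|=\frac{|\im t|}{|at+b|\,|ct+d|}\ll_D\frac1n .
\]
The set $\gamma D$ is connected and meets $(0,\infty)$, so it lies in
$\Sigma_{\delta_0}$ once $n$ is large. Then \eqref{iter} extends $\psi$ to $D$,
and the sets $D$ exhaust $\CC'$. By the identity theorem, the extension
satisfies~\eqref{3term} and agrees with those of the first two steps. This
gives~\eqref{growth}.
\end{proof}

\section{The transverse Poisson transformation}\label{sec-H}

\subsection{Beta averages}\label{sec-beta}
In this subsection $\alpha$ and $\beta$ are free complex variables, and $2s$
stands for $\alpha+\beta$. For $F$ smooth on $[0,1]$ and
$\re\alpha,\re\beta>0$ put
\[
\mu_{\alpha,\beta}(F)=\frac1{\Gamma(\alpha)\Gamma(\beta)}
\int_0^1F(\theta)\,\theta^{\alpha-1}(1-\theta)^{\beta-1}\,d\theta .
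\]
From $\int_0^1d\bigl(\theta^\alpha(1-\theta)^\beta F\bigr)=0$ we get
\begin{equation}\label{parts}
\mu_{\alpha,\beta}\Bigl(\theta(1-\theta)F'
+\bigl(\alpha(1-\theta)-\beta\theta\bigr)F\Bigr)=0 .
\end{equation}
This can be rewritten in the two forms
\[
\mu_{\alpha,\beta}(F)=\mu_{\alpha+1,\beta}\bigl(2sF-(1-\theta)F'\bigr)
=\mu_{\alpha,\beta+1}\bigl(2sF+\theta F'\bigr).
\]
Hence, for every $N\ge0$,
\begin{equation}\label{cont}
\mu_{\alpha,\beta}(F)=\mu_{\alpha+N,\beta+N}(D_NF),
\end{equation}
where $D_N$ is a differential operator in $\theta$ whose coefficients are
polynomials in $\theta,\alpha,\beta$. Formula~\eqref{cont} continues
$\mu_{\alpha,\beta}(F)$ to an entire function of $(\alpha,\beta)$. It also shows
that holomorphic dependence of $F$ on parameters is preserved.

\begin{lem}\label{lem-H}
Let $\psi$ be any holomorphic function on $\CC'$. For $\re z,\re w>0$ put
\[
\Psi(z,w)=(H\psi)(z,w)
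=\mu_{\alpha,\beta}\bigl(\psi(\theta z+(1-\theta)w)\bigr).
\]
Then $\Psi$ extends holomorphically to
$(z,w,\alpha,\beta)\in\CC'\times\CC'\times\CC^2$, with the following properties.
\begin{enumerate}
\item[(a)] $\Psi(t,t)=\psi(t)/\Gamma(2s)$.
\item[(b)] $(z-w)\Psi_{zw}-\beta\Psi_z+\alpha\Psi_w=0$.
\item[(c)] If $\gamma\in\{T,T'\}$ and
$\psi^\gamma(t)=(ct+d)^{-2s}\psi(\gamma t)$, then
\[
(H\psi^\gamma)(z,w)=(cz+d)^{-\alpha}(cw+d)^{-\beta}\,\Psi(\gamma z,\gamma w).
\]
\item[(d)] If $\psi$ satisfies~\eqref{growth}, then for fixed $\alpha,\beta$
\[
|\Psi(z,\bar z)|+|z|\,|\Psi_z(z,\bar z)|\ll(1+|z|)^{-2\sigma}
\qquad(|\arg z|\le3\pi/4).
\]
\end{enumerate}
\end{lem}

\begin{proof}
First let $0<w<z$ and $\re\alpha,\re\beta>0$. Then
\begin{equation}\label{real}
\Psi(z,w)=\frac{(z-w)^{1-2s}}{\Gamma(\alpha)\Gamma(\beta)}
\int_w^z\psi(t)\,(t-w)^{\alpha-1}(z-t)^{\beta-1}\,dt .
\end{equation}
Put $p=\sqrt z$ and $q=\sqrt w$, and substitute $t=\tau^2$ with
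$\tau=\theta p+(1-\theta)q$. This gives
\begin{equation}\label{sqrt}
\Psi(z,w)=(p+q)^{1-2s}\,\mu_{\alpha,\beta}
\bigl(2\tau\,(\tau+q)^{\alpha-1}(\tau+p)^{\beta-1}\,\psi(\tau^2)\bigr).
\end{equation}
For arbitrary $z,w\in\CC'$ the points $p$, $q$ and $\tau$ lie in the right
half-plane. So \eqref{sqrt} provides the holomorphic extension.

Part (a) is Euler's beta integral. Since $T$ and $T'$ map $\CC'$ into itself,
all terms in (b) and (c) are holomorphic in $(z,w,\alpha,\beta)$. It suffices
to check these identities for $0<w<z$ and $\re\alpha,\re\beta>0$. There (b)
is~\eqref{parts} with $F(\theta)=\psi'(\theta z+(1-\theta)w)$. For (c), write
$\Psi(\gamma z,\gamma w)$ in the form~\eqref{real}, replace $t$ by $\gamma t$,
and use $\gamma t_1-\gamma t_2=(t_1-t_2)/\bigl((ct_1+d)(ct_2+d)\bigr)$. The
factors $cz+d$, $cw+d$ and $ct+d$ are positive, and they appear with the
exponents $\alpha$, $\beta$ and $-2s$, as required.

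For (d), let $R>0$. Then $\Psi(Rz,Rw)$ is given by~\eqref{sqrt} with
$\psi(R\,\cdot)$ in place of $\psi$. By~\eqref{growth} and Cauchy's estimates,
the function $\psi(R\,\cdot)$ and each of its derivatives are
$\ll(1+R)^{-2\sigma}$ on compact subsets of $\CC'$. By~\eqref{cont}, the same
bound holds for $\Psi(Rz,Rw)$ and for its derivative $R\,\Psi_z(Rz,Rw)$ on
compact subsets of $\CC'\times\CC'$. Now take $|z|=1$ and $w=\bar z$.
\end{proof}

\subsection{The eigenfunction attached to a period function}
We return to fixed $s$ and $k$. Let $\psi\in\Sol$, extended to $\CC'$ by
Proposition~\ref{prop-ext}, and put
\begin{equation}\label{hdef}
\Psi=H\psi,\qquad h(z)=y^s\,\Psi(z,\bar z)\quad(z\in\uhp).
\end{equation}

\begin{prop}\label{prop-h}
The function $h$ is real-analytic on $\uhp$ and satisfies
\[
\Delta_kh=s(1-s)h,\qquad h=h|T+h|T' .
\]
For $\arg z\le3\pi/4$ we have $h(z)\ll y^\sigma(1+|z|)^{-2\sigma}$.
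\end{prop}

\begin{proof}
Differentiation gives
\[
\bigl(\Delta_k-s(1-s)\bigr)h
=2iy^{s+1}\bigl((z-w)\Psi_{zw}-\beta\Psi_z+\alpha\Psi_w\bigr)\big|_{w=\bar z},
\]
which vanishes by Lemma~\ref{lem-H}(b). For $\gamma\in\{T,T'\}$ we have
\[
y^s(cz+d)^{-\alpha}(c\bar z+d)^{-\beta}=e^{-ik\arg(cz+d)}(\im\gamma z)^s .
\]
So the three-term equation for $h$ follows by applying $H$ to~\eqref{3term} and
using Lemma~\ref{lem-H}(c). The bound comes from Lemma~\ref{lem-H}(d).
\end{proof}

The period integral of $h$ reproduces $\psi$. The constant is evaluated with
Cauchy's beta integral \cite[\S5.12]{NIST}, which for $\sigma>0$ reads
\begin{equation}\label{cauchy}
\int_0^\pi e^{-i(k+1)\phi}(\sin\phi)^{2s-1}\,d\phi
=\frac{2^{1-2s}\,\pi\,e^{-\pi i(k+1)/2}\,\Gamma(2s)}
{\Gamma(\alpha+1)\Gamma(\beta)} .
\end{equation}

\begin{prop}\label{prop-rep}
With $C_{s,k}$ as in~\eqref{const},
\[
\lim_{R\to\infty}\int_{i/R}^{iR}[h,r_t]_k=
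\begin{cases}C_{s,k}\,\psi(t)&\text{if }t>0,\\ 0&\text{if }t<0.\end{cases}
\]
\end{prop}

\begin{proof}
Fix $t$ and write $t-z=|t-z|e^{-i\phi}$ with $0<\phi<\pi$. Then
$y=|t-z|\sin\phi$, and
\[
y^sr_t=e^{-ik\phi}(\sin\phi)^{2s},\qquad
dz-\frac{t-z}{t-\bar z}\,d\bar z=2i(t-z)\,d\phi .
\]
Since $X_+h=y^s(\alpha\Psi+2iy\Psi_z)$, formula~\eqref{form} becomes
\begin{equation}\label{polar}
[h,r_t]_k=e^{-ik\phi}(\sin\phi)^{2s}\,\Psi_z\,dz
+\alpha\,e^{-i(k+1)\phi}(\sin\phi)^{2s-1}\,\Psi\,d\phi ,
\end{equation}
with $\Psi$ and $\Psi_z$ evaluated at $(z,\bar z)$.

Let $R>2\max(|t|,1/|t|)$ and $0<\varepsilon<1/R$. The form~\eqref{polar} is
closed. So we may replace the segment from $i/R$ to $iR$ by the rest of the
boundary of the region
\[
\{z: x>0,\ y>\varepsilon,\ 1/R<|z|<R\}.
\]
The new path consists of two circular arcs and a horizontal segment traversed
from left to right.

On either arc, $\phi$ takes each value at most twice. We use
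Lemma~\ref{lem-H}(d) and the integrability of $(\sin\phi)^{2\sigma-1}$ on
$(0,\pi)$. On the outer arc, $|\Psi|+|z||\Psi_z|\ll R^{-2\sigma}$. On the inner
arc, $|\Psi|+|z||\Psi_z|\ll1$ and $\sin\phi\ll_t1/R$. So each arc contributes
$O_t(R^{-2\sigma})$, uniformly in $\varepsilon$.

On the horizontal segment we let $\varepsilon\downarrow0$ with $R$ fixed. The
functions $\Psi$ and $\Psi_z$ stay bounded, and $\sin\phi\to0$ for $x\ne t$.
Hence the integral of the first term of~\eqref{polar} tends to $0$. In the
second term we use $\phi$ as the variable, so that
$z=t-\varepsilon\cot\phi+i\varepsilon$. If $t<0$, the range of $\phi$ shrinks
to the point $\pi$, and the limit is $0$. If $t>0$, the range tends to
$(0,\pi)$, and $z\to t$ for each fixed $\phi$. By dominated convergence,
Lemma~\ref{lem-H}(a) and~\eqref{cauchy}, the limit is then
\[
\alpha\,\Psi(t,t)\int_0^\pi e^{-i(k+1)\phi}(\sin\phi)^{2s-1}\,d\phi
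=C_{s,k}\,\psi(t).
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\section{From period functions to Maass cusp forms}\label{sec-inv}

\begin{prop}\label{prop-surj}
Let $\psi\in\Sol$, let $h$ be as in~\eqref{hdef}, and put $u=h+h|S$. Then
$u\in\Cusp$ and $\psi_u=C_{s,k}\,\psi$.
\end{prop}

\begin{proof}
\emph{Invariance.} Since $S^2=-I$ acts trivially, $u|S=u$. We apply $|ST$ to
$h=h|T+h|T'$. With $TST=T'$ and $T'ST=S$ this gives $h|ST=h|T'+h|S$. Therefore
\[
u|T=h|T+h|T'+h|S=h+h|S=u .
\]
As $S$ and $T$ generate $\Gamma$, the function $u$ is an invariant
eigenfunction.

\emph{Cuspidality.} If $|x|\le1\le y$, then $z$ and $-1/z$ have argument in
$[\pi/4,3\pi/4]$, and $\im(-1/z)\le1/y$. By Proposition~\ref{prop-h}, both
$h(z)$ and $h(-1/z)$ are $\ll y^{-\sigma}$. So $u$ is a cusp form by
Lemma~\ref{lem-cusp}.

\emph{Period function.} Let $t>0$. By~\eqref{r1} we have
$r_t=t^{-2s}\,r_{-1/t}|_{-k}S$. Since $S$ reverses the segment from $i/R$ to
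$iR$, \eqref{green} gives
\[
\int_{i/R}^{iR}[u,r_t]_k=\int_{i/R}^{iR}[h,r_t]_k
-t^{-2s}\chi(S)^{-1}\int_{i/R}^{iR}[h,r_{-1/t}]_k .
\]
As $R\to\infty$, the left side tends to $\psi_u(t)$. The right side tends to
$C_{s,k}\,\psi(t)$ by Proposition~\ref{prop-rep}.
\end{proof}

\rmrk{Recapitulation of the proof of Theorems~\ref{thmA} and~\ref{thmB}}
By Propositions~\ref{prop-pf} and~\ref{prop-inj}, $\pf$ is an injective linear
map from $\Cusp$ to $\FE$. Given $f\in\FE$, the function $\psi$
in~\eqref{line} lies in $\Sol$. Proposition~\ref{prop-ext} and
Lemma~\ref{lem-H} provide the extensions of $\psi$ and $h$ asserted in
Theorem~\ref{thmB}. The constant $C_{s,k}$ is non-zero by~\eqref{hyp}. So
Proposition~\ref{prop-surj} shows that $C_{s,k}^{-1}(h+h|S)$ is a cusp form
with period function $f$. \qed

\rmrk{Remarks}
(1) Proposition~\ref{prop-surj} applies to all of $\Sol$, so \eqref{line} maps
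$\FE$ onto $\Sol$. In Definition~\ref{def-FE}, condition (d) and the relation
between the two limits in (c) thus follow from the other conditions.

(2) The hypothesis on $\alpha$ and $\beta$ cannot simply be omitted. Let $k>0$,
$s=k/2$ and $\rho=1$, so that $\beta=0$. Then $u=y^{k/2}\eta^{2k}$ is a
non-zero cusp form with $[u,r_t]_k=d(u\,r_t)$, and hence $\pf(u)=0$.

\end{document}
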